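\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A short proof of cut-off for the random $k$ cycle walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J10, 60B15, 20C30}
\keywords{Card shuffling, cut-off, character ratios, Frobenius' formula}

\begin{document}

\begin{abstract}
Hough proved that a product of random $k$ cycles in $S_n$ mixes abruptly after
$\frac{n}{k}\log n$ factors whenever $k=o(n)$. We give a short proof of his
theorem, including the size of the window. It rests on two explicit
inequalities for character ratios, which are derived from the
Murnaghan--Nakayama rule and the dimension formula.
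\end{abstract}

\maketitle

\section{Introduction}

A random walk on $S_n$ cannot be close to uniform while many points have never
been moved. If the steps are drawn from a conjugacy class which moves $k=o(n)$
points, this obstruction lasts for about $\frac nk\log n$ steps, and it was long
conjectured that there is no other (see \cite{roichman}). Here we consider the
class $C$ of $k$ cycles, $k\geq 2$. Let $\mu_C$ be the uniform probability on
$C$, let $U_t$ be the uniform probability on the coset of $A_n$ which carries
the convolution power $\mu_C^{*t}$, and put
\[
 d(t)=\|\mu_C^{*t}-U_t\|_{T.V.}=\max_{A\subset S_n}|\mu_C^{*t}(A)-U_t(A)|.
\]
The conjecture for this class was settled by Hough \cite{hough}.

\begin{theorem}[Hough]\label{main_theorem}
Let $2\leq k=o(n)$ and fix $\varepsilon>0$. As $n\to\infty$,
\begin{align*}
 d(t_n)&\to 0 \quad\text{if eventually } t_n\geq(1+\varepsilon)\tfrac nk\log n,\\
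 d(t_n)&\to 1 \quad\text{if eventually } t_n\leq(1-\varepsilon)\tfrac nk\log n.
\end{align*}
If $k=o(n/\log n)$, both statements hold for every $\varepsilon=\varepsilon(n)$
such that $\varepsilon(n)\log n\to\infty$.
\end{theorem}

The case $k=2$ is due to Diaconis and Shahshahani \cite{ds}, and that of fixed
$k$ to Berestycki, Schramm and Zeitouni \cite{bsz}. Hough's proof evaluates a
contour integral of Frobenius asymptotically, along contours fitted to the
poles of the integrand. It treats $k\leq 6\log n$ and $k\geq 6\log n$
separately, and it sums over representations with the help of a dimension
estimate of Larsen and Shalev \cite{ls}.

Two more general proofs of cut-off are known. Berestycki and \c{S}eng\"ul
\cite{bs} handle all classes of support $o(n)$ by a coupling argument based on
curvature. Olesker-Taylor, Teyssier and Th\'evenin \cite{ott} handle all classes
with a positive proportion of fixed points, using the Naruse hook length
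formula, the character bounds of \cite{ls}, and decompositions of Young
diagrams. The limit profile is found in \cite{not} for cycles, starting from
the estimates of \cite{hough}, and in \cite{teyssier_profile} for general
classes, starting from those of \cite{ott}.

Our aim is a short, self-contained proof of Theorem \ref{main_theorem}. All
cycle lengths are treated at once, and no asymptotic expansion or earlier
character bound is used. The work lies in the two inequalities of Theorem
\ref{character_theorem}, both of which come from looking at the position of the
largest entry in a random standard tableau. If the first row of the diagram is
long, the character ratio is at most the probability that the $k$ largest
entries lie all inside or all outside that row. For the remaining diagrams we
write Frobenius' integrand as a product of $k$ shifts of one function. The
residues of this function are, up to a factor $-n$, the probabilities of the
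positions of the largest entry. They have one sign and a known sum, so for an
upper bound they may be merged into a single pole.

Several ingredients are borrowed. The Fourier argument, the bound for
dimensions and the idea of the lower bound are from \cite{ds}. Part a.\ of
Theorem \ref{character_theorem} is an elementary substitute for
\cite[Theorem 5a]{hough}, and sorting rim hooks by whether they lie in the
first row is also the method of \cite{teyssier_profile} for diagrams with
boundedly many boxes outside it. The product form of Frobenius' formula appears
in Biane \cite{biane}, and the law of the largest entry is Kerov's cotransition
measure \cite{kerov}. Closest to part b.\ is the work of Rattan and \'Sniady
\cite{rs}, who already compare this product, coefficient by coefficient, with
that of a function having one pole. Their bound, like the later ones in
\cite{fs} and \cite{teyssier_river}, applies to all permutations but loses a
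factor exponential in $k$, which is too much for cut-off. We avoid that loss by
using the positivity and total mass of Kerov's measure.

As for notation, $z^{\underline{k}}=z(z-1)\cdots(z-k+1)$, and $[z^m]F$ is the
coefficient of $z^m$ in the Laurent expansion of $F$ at infinity.

\section{From characters to the mixing time}

For a partition $\lambda\vdash n$, let $\lambda'$ be its conjugate,
$\chi^\lambda$ the irreducible character, and $f^\lambda=\chi^\lambda(1)$ the
dimension, which is the number of standard tableaux of shape $\lambda$. Since
$\chi^{\lambda'}=\operatorname{sgn}\cdot\chi^\lambda$, conjugation changes
neither $f^\lambda$ nor $|\chi^\lambda(C)|$. Put
\[
 r(\lambda)=n-\max(\lambda_1,\lambda_1').
\]
This vanishes only for the trivial and sign representations. At these two the
Fourier transforms of $\mu_C^{*t}$ and $U_t$ agree, and at all others that of
$U_t$ is zero. Cauchy--Schwarz and Plancherel therefore give the usual bound
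(see \cite[Chapter 3]{diaconis})
\begin{equation}\label{upper_bound_lemma}
 4\,d(t)^2\leq\sum_{\lambda:\ r(\lambda)\geq1}(f^\lambda)^2
 \left|\frac{\chi^\lambda(C)}{f^\lambda}\right|^{2t}.
\end{equation}

A standard tableau with $\lambda_1=n-r$ is determined by the set of $r$ entries
below its first row together with their relative order. Hence
$f^\lambda\leq\binom nr f^{(\lambda_2,\lambda_3,\dots)}$. Using
$\sum_{\nu\vdash r}(f^\nu)^2=r!$ and allowing for conjugates, we get
\begin{equation}\label{dimension_bound}
 \sum_{\lambda:\ r(\lambda)=r}(f^\lambda)^2\leq 2\binom nr^2 r!\leq\frac{2n^{2r}}{r!}.
\end{equation}
The character ratios are controlled by the next proposition, which is proved in
Section \ref{proposition_section}.

\begin{proposition}\label{ratio_prop}
Let $n\geq10^6$ and $2\leq k\leq n/200$. For $\lambda\vdash n$ write
$r=r(\lambda)$ and $\theta=\min(1,5r/n)$. Then
\[
 \left|\frac{\chi^\lambda(C)}{f^\lambda}\right|\leq\exp\left(-(2-\theta)\frac{kr}{2n}\right).
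\]
\end{proposition}

\begin{proof}[Deduction of the upper bound in Theorem \ref{main_theorem}]
Let $n$ and $k$ be as in the proposition, and let $t\geq\frac nk(\log n+c)$ with
$c\geq4$. By \eqref{dimension_bound} and the proposition, the terms of
\eqref{upper_bound_lemma} with $r(\lambda)=r\geq1$ total at most
\[
 \frac{2n^{2r}}{r!}\,(ne^c)^{-(2-\theta)r}\leq\frac{2\,(n^\theta e^{-c})^r}{r!}.
\]
Since $0\leq\theta\leq1$, convexity gives $n^\theta\leq1+\theta n\leq6r$. Also
$r^r\leq e^r r!$. As $6e^{1-c}<\frac13$, it follows that
\begin{equation}\label{final_bound}
 4\,d(t)^2\leq 2\sum_{r\geq1}(6e^{1-c})^r\leq18\,e^{1-c}.
\end{equation}
Now take $c=\varepsilon\log n$, which tends to infinity in both cases of the
theorem.
\end{proof}

\begin{rem}
The argument bounds the right side of \eqref{upper_bound_lemma}, so it also
gives mixing in $L^2$, and it does not require $t$ to be an integer. For $c=4$
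the sum is less than $1$, and hence so is each term. Thus
$|\chi^\lambda(C)/f^\lambda|^{\frac nk(\log n+4)}\leq1/f^\lambda$ in the stated
range, which is \cite[Proposition 3]{hough} with explicit constants.
\end{rem}

The lower bound is a standard second moment computation, given in Appendix
\ref{lower_bound_appendix}.

\section{Characters of $S_n$ at a cycle}

We use two classical formulas, for which see \cite[\S I.7, Examples
5--7]{macdonald}. A rim hook is a connected skew diagram containing no
$2\times2$ square, and its height is one less than the number of rows it meets.
The Murnaghan--Nakayama rule states that
\begin{equation}\label{MN}
 \chi^\lambda(C)=\sum_{\nu}(-1)^{\operatorname{height}(\lambda/\nu)}f^\nu,
\end{equation}
summed over those $\nu$ for which $\lambda/\nu$ is a rim hook of $k$ boxes. The
dimension formula states that, for $\nu$ with at most $n$ parts,
\begin{equation}\label{dimension_formula}
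 f^\nu=\frac{|\nu|!}{\ell_1!\cdots\ell_n!}\prod_{1\leq i<j\leq n}(\ell_i-\ell_j),
 \qquad \ell_i=\nu_i+n-i.
\end{equation}

Let now $\ell_i=\lambda_i+n-i$. Removing a rim hook of $k$ boxes from $\lambda$
amounts to lowering one $\ell_i$ by $k$, to a non-negative value different from
the other $\ell_j$. The sign in \eqref{MN} is that of the permutation which
restores decreasing order. Substituting \eqref{dimension_formula} in \eqref{MN}
thus gives the formula of Frobenius \cite{frobenius},
\begin{equation}\label{frobenius_sum}
 n^{\underline{k}}\,\frac{\chi^\lambda(C)}{f^\lambda}
 =\sum_{i=1}^n\ell_i^{\underline{k}}\prod_{j\neq i}\left(1-\frac{k}{\ell_i-\ell_j}\right),
\end{equation}
where the $i$th term is zero if $\ell_i$ cannot be so lowered.

Let $p_i$ be the probability that the entry $n$ lies in row $i$ of a uniformly
random standard tableau of shape $\lambda$. If row $i$ ends in a removable box,
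then $p_i=f^\nu/f^\lambda$, where $\nu$ is $\lambda$ without that box. Otherwise
$p_i=0$. So the computation above, with $k=1$, shows that
\begin{equation}\label{p_formula}
 np_i=\ell_i\prod_{j\neq i}\left(1-\frac{1}{\ell_i-\ell_j}\right).
\end{equation}

Here are the two inequalities on which the proof rests.

\begin{theorem}\label{character_theorem}
Let $2\leq k<n$. Let $\lambda\vdash n$ satisfy $\lambda_1\geq\lambda_1'$, and put
$r=n-\lambda_1$.
\begin{enumerate}
\item[a.] (Long first row) If $k\leq\lambda_1-\lambda_2$, then
\[
 \left|\frac{\chi^\lambda(C)}{f^\lambda}\right|
 \leq\left(1-\frac rn\right)^k+\left(\frac{2r}{n}\right)^k.
\]
\item[b.] (Any shape) Without further assumption,
\[
 \left|\frac{\chi^\lambda(C)}{f^\lambda}\right|
 \leq\left(\frac{\lambda_1+2k+2\sqrt n}{n-k}\right)^{k-1}.
\]
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{character_theorem}}

For part a.\ we need only to estimate $p_1$.

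\begin{lemma}\label{first_row_lemma}
For every partition $\lambda$ of $n\geq2$ we have
$\lambda_1-\lambda_2\leq np_1\leq\lambda_1$.
\end{lemma}

\begin{proof}
By \eqref{p_formula},
\[
 np_1=(\lambda_1+n-1)\prod_{j=2}^n\left(1-\frac{1}{\lambda_1-\lambda_j+j-1}\right).
\]
The factors are non-negative and increase with $\lambda_1-\lambda_j$, which lies
between $\lambda_1-\lambda_2$ and $\lambda_1$. If every $\lambda_1-\lambda_j$ is
replaced by the same number $y\geq0$, the product telescopes to $y/(y+n-1)$.
Taking $y=\lambda_1$ gives the upper bound, and taking $y=\lambda_1-\lambda_2$
gives the lower bound.
\end{proof}

\begin{proof}[Proof of part a]
Choose a standard tableau of shape $\lambda$ uniformly at random. Let $A$ be the
event that its $k$ largest entries all lie in the first row, and $B$ the event
that none of them does.

A rim hook which meets both the first row and a lower row contains the boxes of
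the first row in columns $\lambda_2,\dots,\lambda_1$, and so has more than $k$
boxes. Therefore each rim hook $\lambda/\nu$ in \eqref{MN} lies within the first
row or misses it. The event that the $k$ largest entries fill $\lambda/\nu$ has
probability at least $f^\nu/f^\lambda$, and these events are disjoint. Hence
\[
 \left|\frac{\chi^\lambda(C)}{f^\lambda}\right|\leq\Prob(A)+\Prob(B).
\]

Reveal the positions of $n,n-1,\dots,n-k+1$ in turn. Given the first $j$ of
them, the other entries form a uniformly random standard tableau of the
remaining shape, to which Lemma \ref{first_row_lemma} applies. If all $j$ were
in the first row, the next is also there with probability at most
\[
 \frac{\lambda_1-j}{n-j}\leq1-\frac rn.
\]
If none was in the first row, the remaining shape has first row $\lambda_1$ and
second row at most $r-j$. The next entry then misses the first row with
probability at most
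\[
 1-\frac{\lambda_1-(r-j)}{n-j}=\frac{2(r-j)}{n-j}\leq\frac{2r}{n}.
\]
Thus $\Prob(A)\leq(1-r/n)^k$ and $\Prob(B)\leq(2r/n)^k$.
\end{proof}

For part b.\ we put \eqref{frobenius_sum} in product form, as in
\cite{biane, rs}. Set $c_i=\lambda_i-i=\ell_i-n$ and
\[
 H(z)=z-n\sum_{i=1}^n\frac{p_i}{z-c_i}.
\]

\begin{lemma}\label{product_lemma}
We have
\[
 -k\,n^{\underline{k}}\,\frac{\chi^\lambda(C)}{f^\lambda}
 =[z^{-1}]\;H(z)H(z-1)\cdots H(z-k+1).
\]
\end{lemma}

\begin{proof}
The function $(z+n)\prod_{i=1}^n\frac{z-c_i-1}{z-c_i}$ equals $z+O(1/z)$ at
infinity. Its finite poles are simple, and by \eqref{p_formula} its residue at
$c_i$ is $-np_i$. It is therefore equal to $H(z)$. Telescoping,
\[
 H(z)H(z-1)\cdots H(z-k+1)=(z+n)^{\underline{k}}\prod_{i=1}^n\frac{z-c_i-k}{z-c_i}.
\]
The residue of this function at $c_i$ is $-k$ times the $i$th term of
\eqref{frobenius_sum}, and the sum of its finite residues is its coefficient of
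$z^{-1}$.
\end{proof}

\begin{proof}[Proof of part b]
If $p_i>0$ then $1\leq i\leq\lambda_1'\leq\lambda_1$ and
$1\leq\lambda_i\leq\lambda_1$, so $|c_i|<\lambda_1$. Put $M=\lambda_1+k$. Since
the $p_i$ are probabilities summing to $1$, for $0\leq j<k$ each coefficient of
\[
 H(z-j)=z-j-n\sum_{m\geq0}z^{-m-1}\sum_i p_i\,(c_i+j)^m
\]
is bounded in absolute value by the corresponding coefficient of
\[
 z+k+n\sum_{m\geq0}z^{-m-1}M^m=z+k+\frac{n}{z-M}.
\]
Such bounds are preserved under multiplication of series, so Lemma
\ref{product_lemma} gives
\[
 k\,n^{\underline{k}}\left|\frac{\chi^\lambda(C)}{f^\lambda}\right|
 \leq[z^{-1}]\left(z+k+\frac{n}{z-M}\right)^k
 =[u^{-1}]\left(u+a+\frac nu\right)^k,
\]
where $a=\lambda_1+2k$. The equality holds because both sides are the residue at
the only finite pole, $u=z-M=0$.

When the last power is multiplied out, every contribution to $u^{-1}$ is
positive and takes the term $n/u$ from at least one of the $k$ factors. Hence
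\[
 [u^{-1}]\left(u+a+\frac nu\right)^k
 \leq kn\,[u^0]\left(u+a+\frac nu\right)^{k-1}
 \leq kn\,(a+2\sqrt n)^{k-1}.
\]
In the second step we bounded the constant term of a Laurent polynomial with
non-negative coefficients by its value at $u=\sqrt n$. To finish, use
$n^{\underline{k}}\geq n(n-k)^{k-1}$.
\end{proof}

\section{Proof of Proposition \ref{ratio_prop}}\label{proposition_section}

Conjugating if necessary, assume that $\lambda_1\geq\lambda_1'$, and write
$x=r/n$.

Suppose first that $x\leq\frac15$, so that $\theta=5x$. Then
$\lambda_1-\lambda_2\geq n-2r\geq k$, and part a.\ of Theorem
\ref{character_theorem} applies. Since $k\geq2$, the $\ell^k$ norm of a vector is
at most its $\ell^2$ norm, and so
\[
 \left|\frac{\chi^\lambda(C)}{f^\lambda}\right|
 \leq\left((1-x)^2+4x^2\right)^{k/2}
 =\bigl(1-(2-\theta)x\bigr)^{k/2}\leq e^{-(2-\theta)kx/2}.
\]

Suppose next that $x>\frac15$, so that $\theta=1$. The function $e^{-x}-(1-x)$ is
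increasing for $x\geq0$ and exceeds $0.018$ at $x=\frac15$. As $k\leq n/200$ and
$\sqrt n\leq n/1000$,
\[
 \frac{\lambda_1+2k+2\sqrt n}{n-k}\leq\frac{1-x+0.012}{0.995}\leq1-x+0.018\leq e^{-x}.
\]
Part b.\ now gives $|\chi^\lambda(C)/f^\lambda|\leq e^{-(k-1)x}\leq e^{-kx/2}$.
\qed

\appendix

\section{Proof of the lower bound in Theorem \ref{main_theorem}}
\label{lower_bound_appendix}

Let $N$ be the number of points moved by none of $t$ independent random $k$
cycles, and put $m=\E N=n(1-k/n)^t$. Two given points are both counted by $N$
with probability
\[
 \left(\frac{(n-k)(n-k-1)}{n(n-1)}\right)^t\leq\left(1-\frac kn\right)^{2t},
\]
so $\Var\,N\leq m$. By Chebyshev's inequality, the product of the cycles has at
least $m/2$ fixed points with probability at least $1-4/m$.

For $n\geq3$ the group $A_n$ is transitive, so under $U_t$ the image of each
point is uniform and the expected number of fixed points is $1$. By Markov's
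inequality, the $U_t$-probability of at least $m/2$ fixed points is at most
$2/m$. Therefore $d(t)\geq1-6/m$.

Finally, if $t\leq(1-\varepsilon)\frac nk\log n$, then
\[
 \log m\geq\log n-\frac{tk}{n-k}\geq\frac{n}{n-k}\left(\varepsilon-\frac kn\right)\log n.
\]
This tends to infinity when $\varepsilon$ is fixed and $k=o(n)$, and also when
$\varepsilon\log n\to\infty$ and $k=o(n/\log n)$. In both cases $d(t)\to1$.
\qed

\end{document}
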